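\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\title{Optimal curvature pinching for generic shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci solitons, curvature pinching, rigidity results}
\subjclass[2010]{53C20, 53C25}

\begin{document}

\begin{abstract}
We classify complete generic shrinking Ricci solitons satisfying
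$(m-3)S^2|\Rm|^2\le 2(m-2)|\Ric|^4$ in dimensions $m=3,4$ and $m\ge30$. They are flat or finite quotients of $\Sp^m$, $\R\times\Sp^{m-1}$ or, for $m\geq4$, $\R^2\times\Sp^{m-2}$. The last model attains equality, so this is the exact threshold for the rigidity of the others. The condition is weaker than the Weyl pinching of Catino, Mastrolia, Monticelli and Rigoli, and none of their further hypotheses is needed. We also weaken their pinching in every dimension, and we give a sharp characterization of the cylinders $\R^{m-k}\times\Sp^k$ with $k\ge 14m/15$.
\end{abstract}

\maketitle

\section{Introduction}

A metric solving a natural elliptic system is often forced to be one of a few models when its curvature is pinched. Once such a statement is known, one asks for the exact threshold. We study this question for Ricci solitons. A \emph{generic shrinking Ricci soliton} is a connected Riemannian manifold $(M,g)$ of dimension $m$ with a smooth vector field $X$ such that
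\begin{equation}\label{sol}
\Ric+\tfrac12\mathcal L_Xg=\lambda g,\qquad \lambda>0 .
\end{equation}
It is \emph{gradient} if $X=\nabla f$. Completeness always refers to $g$ and not to $X$. We write $\Rm$, $W$, $T$ and $S$ for the Riemann tensor, the Weyl tensor, the traceless Ricci tensor and the scalar curvature. All norms are tensor norms.

Catino, Mastrolia, Monticelli and Rigoli \cite{CMMR} proved that a complete generic shrinking soliton is a finite quotient of $\Sp^m$, $\R\times\Sp^{m-1}$ or $\R^m$ under the following hypotheses: $S$ is bounded, $|\nabla X|=o(|X|)$ at infinity and, when $m>3$, $|\Ric|\le\Lambda S$ and
\begin{equation}\label{old}
|W|\,S\le\sqrt{\frac{2(m-1)}{m-2}}\left(|T|-\frac{S}{\sqrt{m(m-1)}}\right)^2 .
\end{equation}
Condition \eqref{old} was introduced by Catino \cite{Cat} for gradient solitons with $\Ric\ge0$. The sign assumption was later removed by Wu, Wu and Wylie \cite{WWW}. For other pinching conditions on four dimensional gradient solitons see \cite{Zh,CRZ,CRW,CW}. A generic shrinking soliton is known to admit a gradient structure if it is compact \cite{Per}, if it has bounded curvature \cite{Nab}, or if $\Ric$ is bounded below and $X$ is complete \cite{ChZ}.

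On the cylinder $\R^{m-k}\times\Sp^k$, $k\geq2$, the ratio $S^2|\Rm|^2/|\Ric|^4$ equals $2k/(k-1)$. This suggests the conditions
\begin{equation}\tag{$P_k$}
(k-1)\,S^2|\Rm|^2\le 2k\,|\Ric|^4,
\end{equation}
which become weaker as $k$ decreases. Since $|\Rm|^2=|W|^2+\frac4{m-2}|T|^2+\frac2{m(m-1)}S^2$, for $k\ge2$ condition $(P_k)$ is equivalent to
\begin{equation}\label{weylform}
|W|^2S^2\le\frac{2(m-1)}{m-2}\left(|T|^2-\frac{S^2}{m(m-1)}\right)^2+\frac{2(m-1-k)}{(k-1)(m-2)}|\Ric|^4 .
\end{equation}
Complete shrinking solitons have $S\ge0$, and $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$. Hence
\[
\eqref{old}\ \Longrightarrow\ (P_{m-1})\ \Longrightarrow\ (P_{m-2})\ \Longrightarrow\ \cdots
\]
The conclusion of \cite{CMMR} fails at $(P_{m-2})$ because of $\R^2\times\Sp^{m-2}$. Our main result shows that, in the dimensions stated, it holds up to that threshold and that this cylinder is the only exception.

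\begin{theorem}\label{thmA}
Let $(M,g,X)$ be a complete generic shrinking Ricci soliton of dimension $m=3$, $m=4$ or $m\ge30$. If
\begin{equation}\label{new}
(m-3)\,S^2|\Rm|^2\le2(m-2)\,|\Ric|^4,
\end{equation}
then $(M,g)$ is isometric to $\R^m$ or to a finite quotient of $\Sp^m$, of $\R\times\Sp^{m-1}$ or, when $m\ge4$, of $\R^2\times\Sp^{m-2}$. In the last case equality holds everywhere in \eqref{new}.
\end{theorem}

For $m=3$ condition \eqref{new} is empty, and for $m=4$ it reads $S|\Rm|\le2|\Ric|^2$. The next result applies in every dimension, and in high dimensions it reaches many more cylinders.

\begin{theorem}\label{thmB}
Let $(M,g,X)$ be a complete generic shrinking Ricci soliton of dimension $m\ge4$. Let $k$ be an integer such that either $k=m-1$ or $\frac{14}{15}m\le k\le m-2$. Then $(P_k)$ holds on $M$ if and only if $(M,g)$ is $\R^m$ or a finite quotient of $\R^{m-p}\times\Sp^p$ for some $p$ with $k\le p\le m$.
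\end{theorem}

\begin{rem}
These theorems contain the three dimensional and the higher dimensional classification theorems of \cite{CMMR}, with no assumption on $X$, $S$ or $|\Ric|/S$. Note that $(P_k)$ gives no a priori bound on $|W|/S$ and no sign for the Ricci curvature. For $5\le m\le29$ we obtain the classification under $(P_{m-1})$, but we have not been able to reach $(P_{m-2})$.
\end{rem}

The argument of \cite{Cat,CMMR} rests on the subharmonicity of $|T|^2/S^2$. Beyond $(P_{m-1})$ the algebraic inequality behind it fails, and the equation for the whole curvature tensor must be used. In Section \ref{sec2} we construct convex functions of $\Rm/S$ which replace $|T|^2/S^2$. They come in pairs: the first confines the curvature to a bounded set, and the second is effective on that set. In Section \ref{sec3} we reduce to the gradient case and prove a Liouville theorem for such functions. Section \ref{sec4} contains the proof of the two theorems, and Section \ref{sec5} discusses what remains open.

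\section{Geometry of pinched curvature tensors}\label{sec2}

This section is purely algebraic. Let $R$ be an algebraic curvature tensor on $(\R^m,g)$, with sectional curvatures $K_{ij}=R_{ijij}$. For symmetric tensors $a,b$ we set
\[
R(a)_{is}=R_{ijst}a_{jt},\qquad R(a,b)=\langle R(a),b\rangle,\qquad (a\wedge a)_{ijst}=a_{is}a_{jt}-a_{it}a_{js}.
\]
Thus $\Ric=R(g)$, $\langle R,a\wedge a\rangle=2R(a,a)$ and $|a\wedge a|^2=2(|a|^4-\tr a^4)$. In particular
\begin{equation}\label{mubound}
|R(a,a)|\le\tfrac1{\sqrt2}|R||a|^2 .
\end{equation}
Hamilton's quadratic map is
\[
Q(R)_{ijst}=\tfrac12R_{ijpq}R_{stpq}+R_{ipsq}R_{jptq}-R_{iptq}R_{jpsq}.
\]
We recall from \cite{Ham,Hui} that $Q(R)(g)=R(\Ric)$ and that the polarization $\langle Q(R_1,R_2),R_3\rangle$ is symmetric in all three arguments.

Let $\mathcal A$ be the affine space of curvature tensors with $S=1$. On $\mathcal A$ we put
\[
x=|T|^2,\qquad \rho=|\Ric|^2=x+\tfrac1m,\qquad V(R)=Q(R)-\rho R .
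\]
The field $V$ is tangent to $\mathcal A$, and $(P_k)$ becomes $|R|^2\le\frac{2k}{k-1}\rho^2$. For a convex function $F$ on an open convex subset of $\mathcal A$ we define
\[
\dot F(R)=\lim_{t\to0^+}\frac{F(R)-F(R-tV(R))}{t}.
\]
This is the least value of $\langle\Xi,V(R)\rangle$ over the subgradients $\Xi$ of $F$ at $R$. If $F\ge F_0$ with equality at $R$, then $\dot F(R)\le\dot F_0(R)$. So, when $F$ is a maximum of several functions, any one which attains the maximum gives an upper bound for $\dot F$.

\begin{lemma}\label{lemQ}
Let $R,R'$ be curvature tensors and let $a$ be symmetric with eigenvalues $a_i$. In an eigenbasis of $a$,
\begin{align}
Q(R)(a,a)&\le|R(a)|^2+\tfrac14|a|^2|R|^2-\sum_{i<j}\left(|a|^2+(a_i-a_j)^2\right)K_{ij}^2,\label{Q1}\\
Q(R)(a,a)&\le\tfrac12|a|^2|R|^2,\label{Q2}\\
\langle Q(R),R'\rangle&\le1.82\,|R|^2|R'|.\label{Q3}
\end{align}
\end{lemma}

\begin{proof}
We have
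\[
Q(R)(a,a)-|R(a)|^2=\sum_{i,j,p,q}a_ia_j\left(\tfrac12R_{ijpq}^2-R_{ipjq}R_{jpiq}\right).
\]
Split $R=R_2+R_3+R_4$ according to the number of distinct indices (compare \cite{LP}). The sum only couples components with the same indices, so there are three model cases.

The component $K_{12}$ contributes $-(a_1-a_2)^2K_{12}^2$ to the sum and $4K_{12}^2$ to $|R|^2$.

The component $u=R_{1213}$ contributes $-2(a_1-a_2)(a_1-a_3)u^2\le\frac12(a_2-a_3)^2u^2\le|a|^2u^2$ to the sum and $8u^2$ to $|R|^2$.

Finally let $u=R_{1234}$, $v=R_{1342}$, $w=R_{1423}$, so that $u+v+w=0$. These contribute $8(u^2+v^2+w^2)$ to $|R|^2$, and
\[
2(a_1a_2+a_3a_4)f_1+2(a_1a_3+a_2a_4)f_2+2(a_1a_4+a_2a_3)f_3
\]
to the sum, where $f_1=u^2+2vw$, $f_2=v^2+2uw$, $f_3=w^2+2uv$. Since $f_1+f_2+f_3=0$, this quadratic form in $(a_1,\dots,a_4)$ has eigenvalues $0,2f_1,2f_2,2f_3$. Each is at most $2(u^2+v^2+w^2)$.

Altogether
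\[
Q(R)(a,a)\le|R(a)|^2-\sum_{i<j}(a_i-a_j)^2K_{ij}^2+\tfrac14|a|^2\left(|R_3|^2+|R_4|^2\right),
\]
which is \eqref{Q1}. The Cauchy--Schwarz inequality, applied to each entry of $R(a)$, gives $|R(a)|^2\le|a|^2(\frac12|R_2|^2+\frac14|R_3|^2)$, and \eqref{Q2} follows.

For \eqref{Q3}, regard $R_{ijst}$ as the symmetric matrix with row $(i,s)$ and column $(j,t)$. By the Bianchi identity it acts on skew tensors as the curvature operator $\mathcal R$, with $\tr\mathcal R^2=\frac14|R|^2$. On symmetric tensors it acts as $\mathring R:a\mapsto R(a)$, and hence $\tr\mathring R^2=\frac34|R|^2$. Using \eqref{mubound},
\[
\langle Q(R),R'\rangle=6\tr(\mathcal R^2\mathcal R')+2\tr(\mathring R^2\mathring R')\le\left(\tfrac34+\tfrac{3}{2\sqrt2}\right)|R|^2|R'|.\qedhere
\]
\end{proof}

Under $(P_{m-1})$ the Ricci tensor alone still suffices. The point is to estimate the two cubic terms together, as in \cite{Cat2}.

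\begin{proposition}\label{prop1}
If $R\in\mathcal A$ satisfies $(P_{m-1})$, then $\dot\rho\le0$.
\end{proposition}

\begin{proof}
Set $x_0=\frac1{m(m-1)}$ and $\gamma^2=\frac{2(m-1)}{m-2}$. The decomposition of $R$ gives
\[
\tfrac12\dot\rho=R(\Ric,\Ric)-\rho^2=W(T,T)-\tfrac2{m-2}\tr T^3-x(x+x_0).
\]
We may assume $x>0$. The Weyl part $Y$ of $T\wedge T$ satisfies
\[
|Y|^2=\frac{2(m^2-3m+3)}{(m-1)(m-2)}x^2-\frac{2m}{m-2}\tr T^4 .
\]
Projecting $T^2$ on $g$ and $T$ we get $\tr T^4\ge x^2/m+(\tr T^3)^2/x$. Therefore $u=\frac\gamma2|Y|$ and $v=|\tr T^3|/((m-2)\sqrt{xx_0})$ satisfy $u^2+v^2\le x^2$. By \eqref{weylform}, $|W|\le\gamma|x-x_0|$. Hence
\[
W(T,T)-\tfrac2{m-2}\tr T^3\le|x-x_0|\,u+2\sqrt{xx_0}\,v\le(x+x_0)x.\qedhere
\]
\end{proof}

In the next two propositions we assume
\begin{equation}\label{range}
k=m-\ell,\qquad \ell\ge2,\qquad m\ge15\ell,\qquad\text{and we set}\quad D=1.76\,\ell .
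\end{equation}
Let $\mu(R)=\max_{|a|=1}R(a,a)$, a convex function of $R$.

\begin{proposition}\label{prop2}
Assume \eqref{range} and let $F_1=\max\{\mu,\rho\}$. If $R\in\mathcal A$ satisfies $(P_k)$ and $F_1>1/(m-D)$, then $\dot F_1<0$.
\end{proposition}

\begin{proof}
If $\mu<\rho$, then $\dot F_1=\dot\rho\le2\rho(\mu-\rho)<0$. Suppose $\mu\ge\rho$ and choose a unit tensor $a$ with $R(a)=\mu a$. Define
\[
\Theta=1-\sum_{i\ne j}\frac{a_i^2a_j^2}{1+(a_i-a_j)^2}=\tr a^4+\sum_{i,j}\frac{a_i^2a_j^2(a_i-a_j)^2}{1+(a_i-a_j)^2}.
\]
Since $0<\mu=2\sum_{i<j}a_ia_jK_{ij}$, we have $\Theta<1$, and Cauchy--Schwarz gives
\[
\sum_{i<j}(1+(a_i-a_j)^2)K_{ij}^2\ge\frac{\mu^2}{2(1-\Theta)}.
\]
By \eqref{Q1} and $(P_k)$,
\[
\dot F_1\le Q(R)(a,a)-\rho\mu\le\mu^2-\rho\mu+\frac{k\rho^2}{2(k-1)}-\frac{\mu^2}{2(1-\Theta)} .
\]
The right side increases with $\rho$ for $\rho\ge\frac{k-1}k\mu$. We are in this range by \eqref{mubound} and $(P_k)$. Replacing $\rho$ by $\mu$, we find that $\dot F_1<0$ if $\Theta>1/k$.

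Assume then that $\Theta\le1/k$. The tensor $\zeta=a^2-g/m$ satisfies $|\zeta|^2\le\Theta-\frac1m\le\frac{\ell}{km}\le\frac1{420}$. Thus, for $i\ne j$,
\[
(a_i-a_j)^2\le2(a_i^2+a_j^2)\le\tfrac4m+2\sqrt2|\zeta|<0.28 .
\]
Let $\pi$ be the projection orthogonal to $a$. Since $\sum_{i,j}a_i^2a_j^2(a_i-a_j)^2=2|\pi a^2|^2$, we get $\Theta-\frac1m\ge|\zeta|^2+|\pi a^2|^2/0.64$. Consequently
\[
\frac{m-(\tr a)^2}{m^2}=\frac{|\pi g|^2}{m^2}\le\left(|\zeta|+|\pi a^2|\right)^2\le1.64\,\frac{\ell}{km}.
\]
As $m/k\le15/14$, this gives $(\tr a)^2\ge m-D$. On the other hand $\mu\tr a=\langle\Ric,a\rangle$, so $\mu^2(\tr a)^2\le\rho\le\mu$. Hence $F_1=\mu\le1/(m-D)$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{prop3}
Assume \eqref{range} and let
\[
F_2=|R|^2+2\rho+2\log(1-\rho),\qquad \mathcal U=\{R\in\mathcal A:\ \rho\le1/(m-D)\}.
\]
For small $\varepsilon>0$ the function $F_2-\varepsilon\rho$ is convex on a neighbourhood of $\mathcal U$. If $R\in\mathcal U$ satisfies $(P_k)$, then $\dot F_2\le0$, with equality only if $R$ is a multiple of $\Ric\wedge\Ric$.
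\end{proposition}

\begin{proof}
Put $\kappa=1/\rho$, $d=m-\kappa\in[0,D]$ and $\theta=1/(\kappa-1)$. By \eqref{range},
\begin{equation}\label{numbers}
3.52\le D\le0.118\,m,\qquad \theta^{-1}\ge0.84\,m,\qquad \theta^{-1}\ge7.52D-1 .
\end{equation}
We have $F_2=|W|^2+G(x)$, where $G'=\frac4{m-2}-2\theta$, $G''=-2\kappa^2\theta^2$ and $x=d/(m\kappa)$. The convexity assertion follows from
\[
G'\geq G'+2xG''\ge\tfrac4m-2\theta-4D\theta^2>0.
\]

Let $\mathcal D=\frac12\kappa^3\dot F_2$. For the rest of the proof we rename $\kappa R$ as $R$ and call its Ricci tensor $\alpha$. Then $\tr\alpha=|\alpha|^2=\kappa$, $|R|^2\le\frac{2k}{k-1}$ and
\[
\mathcal D=\langle Q(R),R\rangle-|R|^2-2\theta\left(R(\alpha,\alpha)-\kappa\right).
\]
We introduce
\[
\xi=g-\alpha,\quad n=\alpha^2-\alpha=\xi^2-\xi,\quad N=|n|^2,\quad R_0=\theta\,\alpha\wedge\alpha,\quad E=R-R_0 .
\]
Both $n$ and $E$ vanish on round cylinders. Since $\tr n=0$, we may set $b=\langle\alpha,n\rangle=-\langle\xi,n\rangle$. Directly from the definitions,
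\begin{equation}\label{moments}
\tr\xi=|\xi|^2=d,\quad \tr\alpha^4=\kappa+N+2b,\quad \tr\xi^4=d+N-2b,\quad E(g)=\theta n .
\end{equation}

We work in an eigenbasis of $\alpha$. For $a=\alpha$ or $a=\xi$, let $\Gamma_a$ be the curvature tensor whose only nonzero components are the sectional curvatures
\[
(\Gamma_a)_{ijij}=a_ia_j(1+a_ia_j-a_i^2-a_j^2)=n_in_j-a_ia_j(n_i+n_j),\qquad i\ne j .
\]
The map $Q$ preserves tensors of this type and acts on them by $K_{ij}\mapsto K_{ij}^2+\sum_pK_{ip}K_{jp}$. Hence $Q(R_0)=R_0+\theta^2\Gamma_\alpha$. We expand the cubic term around $R_0$ and use $2\theta R(\alpha,\alpha)=\langle R,R_0\rangle$ to obtain
\[
\mathcal D=2\theta^2(N+2b)+\theta^2\langle\Gamma_\alpha,R_0+3E\rangle+6\theta\,Q(E)(\alpha,\alpha)+\langle Q(E),E\rangle-|E|^2 .
\]
By \eqref{moments},
\begin{align*}
\langle\Gamma_\alpha,R_0\rangle&=2\theta\Big(b^2+\sum_in_i^2(\alpha_i^2+2\alpha_i)\Big)-4(N+b),\\
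\langle\Gamma_\alpha,E\rangle&=2E(n,n)-4E(\alpha n,\alpha)=\langle\Gamma_\xi,E\rangle+4E(n,\xi)-4\theta\sum_i\alpha_in_i^2,\\
Q(E)(\alpha,\alpha)&=Q(E)(\xi,\xi)-2\theta E(n,\xi)+\theta^2N .
\end{align*}
Substituting, and writing $\bar R=E+\theta\,\xi\wedge\xi$, we arrive at the identity
\begin{equation}\label{key}
\begin{split}
\mathcal D={}&-2\theta^2N-|E|^2+2\theta^3\Big(b^2+\sum_in_i^2\xi_i(\xi_i+2)\Big)+3\theta^2\langle\Gamma_\xi,E\rangle\\
&+4\theta\,Q(E)(\xi,\xi)+\langle Q(E),\bar R\rangle .
\end{split}
\end{equation}
It remains to show that the first two terms dominate.

The large bracket is at most $(2D+2\sqrt D)N$. To estimate $\Gamma_\xi$, fix $i\ne j$ and let $u=(\xi_i+\xi_j)/\sqrt2$, $v=(\xi_i-\xi_j)/\sqrt2$. Then
\begin{gather*}
\xi_i^2+\xi_j^2-\xi_i\xi_j-1=\tfrac12(u+\sqrt2)(u-\sqrt2)+\tfrac32v\cdot v,\\
\tfrac14(u+\sqrt2)^2+\tfrac94v^2\le\tfrac94D+\tfrac9{16},\qquad (u-\sqrt2)^2+v^2=(\xi_i-1)^2+(\xi_j-1)^2 .
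\end{gather*}
Hence $(\Gamma_\xi)_{ijij}^2\le(\frac94D+\frac9{16})(n_i^2\xi_j^2+n_j^2\xi_i^2)$. Summing, we get $|\Gamma_\xi|\le3(D+\frac18)\sqrt N$.

Next, $E(\alpha,\alpha)-E(\xi,\xi)=2\theta b$. Together with \eqref{moments} and $(P_k)$ this gives
\[
|\bar R|^2=|R|^2-2\theta\kappa+2\theta^2d(d-1)\le2\theta^2\Big(d^2-2d+\ell+\frac{(\ell-d)^2}{k-1}\Big)\le2\theta^2(D-0.7)^2 .
\]
For the last inequality it suffices, by convexity, to check $d=0$ and $d=D$, using $k-1\ge13.5\,\ell$.

Set $y=\theta\sqrt N$. We insert these bounds, \eqref{Q2} and \eqref{Q3} in \eqref{key}, and then apply \eqref{numbers}:
\begin{align*}
\theta^{-1}\mathcal D&\le-2\big(\theta^{-1}-2D-2\sqrt D\big)y^2+9\big(D+\tfrac18\big)y|E|-\big(\theta^{-1}-2D-2.58(D-0.7)\big)|E|^2\\
&\le-D\left(8y^2-9.4\,y|E|+2.9|E|^2\right).
\end{align*}
The quadratic form in parentheses is positive definite, since $9.4^2<4\cdot8\cdot2.9$. Thus $\mathcal D\le0$, and equality forces $E=0$.
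\end{proof}

We turn to $m=4$ and $k=2$, where \eqref{weylform} reads $|W|^2\le4x^2+\frac1{12}$ on $\mathcal A$. Write the curvature operator on $\Lambda^+\oplus\Lambda^-$ as $\left(\begin{smallmatrix}A&B\\B^t&C\end{smallmatrix}\right)$, with $\tr A=\tr C=\frac14$. Let $a_1\le a_2\le a_3$ and $c_1\le c_2\le c_3$ be the eigenvalues of $A$ and $C$, and let $0\le b_1\le b_2\le b_3$ be the singular values of $B$. We set
\begin{gather*}
p=-(a_1+a_2),\qquad q=-(c_1+c_2),\qquad s=p+q,\qquad w=\tfrac12(a_2-a_1+c_2-c_1),\\
z=2b_3,\qquad\beta=b_1^2+b_2^2,\qquad y=z^2-\tfrac14,\qquad\eta=x-\tfrac14=\rho-\tfrac12 .
\end{gather*}
The functions $p,q,z,y,\eta$ are convex. Nonnegative isotropic curvature means $p,q\le0$. Moreover
\[
x=z^2+4\beta\le3z^2,\qquad p,q\ge-\tfrac16,\qquad |W|^2\ge6(p+\tfrac16)^2+6(q+\tfrac16)^2+4w^2 .
\]
Therefore $(P_2)$ implies
\begin{equation}\label{P4}
\tfrac32(p^2+q^2)+w^2\le\eta^2+\tfrac12(\eta-s).
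\end{equation}
By \cite{Ham}, the blocks of $Q(R)$ are $A^2+2A^\#+BB^t$, $AB+BC+2B^\#$ and $C^2+2C^\#+B^tB$, where $\#$ denotes the cofactor matrix. Evaluating on eigenvectors and singular vectors gives
\begin{align}
\dot p&\le\tfrac32p^2-\eta p-\tfrac12(a_2-a_1)^2-\beta,\label{dp}\\
\dot z&\le z(s-\eta)+4b_1b_2,\label{dz}
\end{align}
and the analogue of \eqref{dp} for $q$. From $\langle AB+BC+2B^\#,B\rangle\le\sum_i(a_i+c_i)b_i^2+6b_1b_2b_3$ we also get
\begin{equation}\label{deta}
\tfrac12\dot\eta\le x(s-\eta)+4w(b_2^2-b_1^2)+12zb_1b_2-(2+6s)\beta .
\end{equation}

\begin{proposition}\label{prop4}
Let $m=4$ and $F_3=\max\{s,y\}+\frac12\max\{\eta,0\}$. If $R\in\mathcal A$ satisfies $(P_2)$ and $F_3>0$, then $\dot F_3\le0$. The inequality is strict when $\eta\le0$.
\end{proposition}

\begin{proof}
Let $\delta=s-y$, so that $s-\eta=\delta-4\beta$ and $2+6s=\frac12+6z^2+6\delta$. From \eqref{dp} and \eqref{P4},
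\begin{equation}\label{ds}
\dot s\le\rho(\eta-s)-2w^2-2\beta=-\rho\delta+4\beta\eta-2w^2 .
\end{equation}
If $\eta\le0$, then $y\le0$ and $F_3=s>0$. Thus $\delta>0$ and $\dot F_3<0$. From now on let $\eta>0$. We shall use the inequality $w(b_2^2-b_1^2)+2cb_1b_2\le\beta\sqrt{w^2+c^2}$, valid for every $c$.

Suppose $\delta\ge0$. Adding \eqref{ds} and \eqref{deta},
\[
\dot F_3\le-\left(\tfrac14+6\beta\right)\delta-2w^2+4\beta\Big(\sqrt{w^2+\tfrac94z^2}-\tfrac38-\tfrac32z^2\Big).
\]
If $w+\frac32z\le z^2$, the last bracket is negative. Otherwise we use $\frac38+\frac32z^2\ge\frac32z$ and $4\beta\le2z^2$ to bound the last term by $2z^2w^2/(w+\frac32z)\le2w^2$. In both cases $\dot F_3\le0$.

Suppose $\delta<0$. Then $y+\frac12\eta>0$, so $K:=\eta+y+|\delta|\geq\frac12\eta+|\delta|$. By \eqref{dz}, \eqref{deta} and $3z^2-2\beta\ge4\beta$,
\begin{align*}
\dot F_3&\le(3z^2-2\beta)\delta+4\beta\Big(\sqrt{w^2+\tfrac{25}4z^2}-\tfrac18-\tfrac72z^2-x\Big)\\
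&\le4\beta\Big(\sqrt{w^2+\tfrac{25}4z^2}-\tfrac52z-K-\tfrac52\big(z-\tfrac12\big)^2\Big).
\end{align*}
It suffices to show that $w^2\le K^2+5zK$. By \eqref{P4}, $w^2\le\eta^2+\frac12(\eta-y+|\delta|)$. If $y\ge0$, then $K\ge\eta+|\delta|$ and $z\ge\frac12$, and we are done. If $y<0$, then $2|y|<\eta\le\frac12-3|y|$. Hence $|y|<\frac1{10}$ and $5z>1.9$, so that
\[
w^2-K^2\le2|y|\eta+\tfrac34\eta+\tfrac12|\delta|\le0.95\,\eta+\tfrac12|\delta|\le1.9K\le5zK .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop5}
Let $m=4$ and $F_4=2\max\{p,q\}+z^2$. If $R\in\mathcal A$ satisfies $(P_2)$, $F_3\le0$ and $F_4>0$, then $\dot F_4\le0$. The inequality is strict when $\max\{p,q\}>0$.
\end{proposition}

\begin{proof}
By symmetry assume $p\ge q$. Put $\sigma=-s$, $e=\eta+\sigma$ and $t=\frac12-z$. Then $p\ge-\sigma/2$, and $F_3\le0$ gives $\sigma\ge0$, $t\ge0$ and $e\le3\sigma$. From \eqref{dp} and \eqref{dz},
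\begin{equation}\label{G1}
\dot F_4\le3p^2-2p\eta-2z^2e-4\beta t .
\end{equation}
By \eqref{P4}, $3p^2+3p\sigma+\frac32\sigma^2\le\eta^2+\frac e2$. Since $2z^2=\frac12+2\eta-8\beta$, it follows that
\begin{equation}\label{G2}
\dot F_4\le-e^2-\tfrac12\sigma^2-p(2e+\sigma)+4\beta(2e-t).
\end{equation}

\emph{Case $e<0$.} The last term of \eqref{G2} is nonpositive. If $2e+\sigma\ge0$, then $p\ge-\sigma/2$ gives $\dot F_4\le-e^2+\sigma e<0$. If $2e+\sigma<0$ and $p\le0$, then $\dot F_4\le-e^2<0$. The remaining possibility, $2e+\sigma<0<p$, does not occur. Indeed $p>0$ forces $\frac16<|W|^2\le4x^2+\frac1{12}$, so $x>\frac1{12}$ and $-\frac16<\eta<0$. As $|\eta|=\sigma+|e|<3|e|$, we would get $\eta^2+\frac e2<0$, contradicting \eqref{P4}.

\emph{Case $e\ge0$, $p\le0$.} Here $\sigma\ge2|p|$ and $z^2>2|p|$. Thus \eqref{G1} gives $\dot F_4\le-p^2-2e(z^2-|p|)\le0$.

\emph{Case $e\ge0$, $p>0$.} Now $\sigma>0$, since otherwise $e=\eta=0$ and \eqref{P4} gives $p=0$. From $4\beta=\eta+t-t^2\le e-\sigma+t$ we get $4\beta(2e-t)\le\frac14(3e-\sigma)^2$. So \eqref{G2} yields
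\[
\dot F_4\le\tfrac54e^2-\tfrac32e\sigma-\tfrac14\sigma^2-p(2e+\sigma).
\]
This is negative if $e\le\sigma$. If $3p\ge e$, it is at most $\frac7{12}e^2-\frac{11}6e\sigma-\frac14\sigma^2$, which is negative because $e\le3\sigma$. Finally let $e>\sigma$ and $3p<e$. Then $\eta>0$, hence $2z^2>\frac16\ge-q\ge p$, and \eqref{G1} gives $\dot F_4<e(p-2z^2)<0$.
\end{proof}

\section{Some analytic tools}\label{sec3}

We scale the metric so that $\lambda=\frac12$. Write $L=\Delta_X=\Delta-\nabla_X$, and let $r$ be the distance from a fixed point. We use the following facts from \cite[Theorem 1.1, Lemma 2.1, Propositions 2.2 and 2.3]{CMMR}, which hold on every complete generic shrinking soliton:
\begin{itemize}
\item[(a)] $LS=S-2|\Ric|^2$, and either $S>0$ or $g$ is flat;
\item[(b)] $Lr\le C-r/2$ weakly outside a small ball;
\item[(c)] the Omori--Yau maximum principle holds for $L$.
\end{itemize}
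A standard consequence of (c) is
\begin{itemize}
\item[(d)] if $Lv\ge av^2$ on $\{v>b\}$ for some constants $a,b>0$, then $v$ is bounded above.
\end{itemize}
Indeed, suppose $v$ is unbounded above. Apply (c) to $\chi(v)$, where $\chi$ is increasing and $\chi(t)=-t^{-1/4}$ for large $t$. This gives a sequence along which $v\to\infty$ and $\frac a4v^{3/4}\le1+5v^{1/4}$, which is absurd.

The reductions to the gradient case in \cite{Nab,ChZ} carry hypotheses that we do not have, so we give a direct argument. The potential comes from the invariant measure of $L$, which we construct by the classical Lyapunov function method of Khasminskii.

\begin{lemma}\label{measure}
On a complete noncompact generic shrinking soliton there is a smooth function $f$ such that $d\nu=e^{-f}dv_g$ is a probability measure and
\begin{enumerate}
\item[i)] $\int Lw\,d\nu\ge0$ whenever $w$ is smooth and bounded below and $(Lw)_+\in L^1(\nu)$;
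\item[ii)] $\int(S+|\nabla f|^2)\,d\nu=m/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L^*u=\Delta u+\diver(uX)$. Take Dirichlet Green functions of $L^*$ on an exhaustion of $M$, with poles tending to infinity, and normalize them at one point. By the Harnack inequality a subsequence converges to a positive solution of $L^*u=0$.

By (b), smoothing $r$ near the origin gives a function $\tilde r\geq0$ with $L\tilde r\le C-\tilde r/2$ weakly on $M$. If $\chi$ is concave, nondecreasing and eventually constant, then
\[
0=\int uL\chi(\tilde r)\le\int u\chi'(\tilde r)(C-\tilde r/2).
\]
Letting $\chi'\uparrow1$ shows that $u$ is integrable. We normalize $u$ and write $u=e^{-f}$.

Let $\zeta=\zeta_0(r/\varrho)$, where $\zeta_0$ is a nonincreasing cutoff equal to $1$ on $[0,1]$. For large $\varrho$, (b) gives $L\zeta^2\ge-C/\varrho^2$ as a measure. Since $\int L\zeta^2\,d\nu=0$, we have $\int|L\zeta^2|\,d\nu\to0$ as $\varrho\to\infty$. For smooth $w$, the identity $\int L(\zeta^2w)\,d\nu=0$ reads
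\begin{equation}\label{parts}
\int\zeta^2Lw\,d\nu=-\int wL\zeta^2\,d\nu-2\int\langle\nabla w,\nabla\zeta^2\rangle\,d\nu .
\end{equation}

To prove i), assume $w\ge0$ and apply \eqref{parts} to $K(1-e^{-w/K})$. Young's inequality gives
\[
\int\zeta^2e^{-w/K}Lw\,d\nu\ge-K\int|L\zeta^2|\,d\nu-4K\int|\nabla\zeta|^2d\nu .
\]
Now let $\varrho\to\infty$ and then $K\to\infty$.

For ii), note that \eqref{parts} implies $\int\zeta^2(L-2\Delta_f)w\,d\nu\to0$ for bounded $w$, where $\Delta_f=\Delta-\nabla_{\nabla f}$. The equations $L^*u=0$ and $\diver X=\frac m2-S$ give
\[
(L-2\Delta_f)\chi(f)=\chi'(f)\left(S+|\nabla f|^2-\tfrac m2\right)-\chi''(f)|\nabla f|^2 .
\]
Take $\chi(t)=K\arctan(t/K)$, for which $|\chi''|\le\chi'/K$. Letting $\varrho\to\infty$ and then $K\to\infty$, we obtain ii) by monotone convergence.
\end{proof}

The next proof is a dual, elliptic form of Perelman's entropy argument \cite{Per}. The parabolic Bochner formula for the quantity $H$ below is studied by Flaim and Hupp \cite{FH}.

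\begin{proposition}\label{gradient}
On a complete generic shrinking soliton there is a smooth function $f$ with $\Ric+\Hess f=\frac12g$.
\end{proposition}

\begin{proof}
The compact case is in \cite{Per}. Otherwise take $f$ from Lemma \ref{measure}, and let $\|\cdot\|$ denote the norm of $L^2(\nu)$. Fix $\tau>0$. Truncating and cutting off $f$, we find $\phi_0\in C_c^\infty(M)$ with $\|\nabla\phi_0-\nabla f\|\le\tau$. Exhaustion and the maximum principle give a bounded solution of
\[
\phi-\tau L\phi=\phi_0 .
\]
By \eqref{sol}, Bochner's formula reads
\begin{equation}\label{boch}
L|\nabla\phi|^2=2|\Hess\phi|^2+|\nabla\phi|^2+2\langle\nabla\phi,\nabla L\phi\rangle .
\end{equation}
Let $v=|\nabla\phi|^2/(K-\phi^2)$ with $K=1+\sup\phi^2$. The map $(Y,t)\mapsto|Y|^2/t$ is convex, $L\phi$ is bounded, and $\langle\nabla\phi,\nabla L\phi\rangle$ is bounded below. Hence $Lv\ge2v^2-Cv-C$, and $\nabla\phi$ is bounded by (d).

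The divergence of \eqref{sol} gives $\Delta X+\Ric(X)=0$, and therefore
\[
L\Delta\phi=\Delta L\phi+\Delta\phi-2\langle\Ric,\Hess\phi\rangle.
\]
Set $H=2\Delta\phi-|\nabla\phi|^2+S$ and $h=\Ric+\Hess\phi-\frac12g$, and let $H_0$ be defined as $H$ with $\phi_0$ in place of $\phi$. Combining the last formula with \eqref{boch} and (a), we obtain
\begin{equation}\label{LH}
\begin{split}
LH&=2\Delta L\phi-2\langle\nabla\phi,\nabla L\phi\rangle+H-2|\Ric+\Hess\phi|^2\\
&=\tau^{-1}\left(H-H_0-|\nabla(\phi-\phi_0)|^2\right)-2|h|^2-S-|\nabla\phi|^2+\tfrac m2 .
\end{split}
\end{equation}

For $0<\varepsilon<1$ let $w=H+\varepsilon S$. We have $2\tr h=w+(1-\varepsilon)S+O(1)$, and $H_0$ is bounded below. So, on $\{w<0\}$,
\[
Lw\le C-\tfrac2m(\tr h)^2-\tfrac{2\varepsilon}mS^2\le C_\varepsilon-c_\varepsilon w^2
\]
with $c_\varepsilon>0$. By (d), $w$ is bounded below. Integrating $\zeta^2H$ by parts and using Lemma \ref{measure} ii), we deduce that $H\in L^1(\nu)$ and
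\[
\int H\,d\nu=\tfrac m2-\delta^2,\qquad \delta:=\|\nabla\phi-\nabla f\| .
\]
In the same way $\int H_0\,d\nu\ge\frac m2-\tau^2$.

By \eqref{LH}, $(LH)_+$ is integrable, and $Lw\le LH+\varepsilon S$. We apply Lemma \ref{measure} i) to $w$ and let $\varepsilon\to0$, to get $\int LH\,d\nu\ge0$. Thus
\[
\delta^2+2\tau\|h\|^2\le\tau^2+\tau\left(\|\nabla f\|^2-\|\nabla\phi\|^2\right)\le\tau^2+\sqrt{2m}\,\tau\delta .
\]
It follows that $\delta\le C(m)\tau$ and $\|h\|^2\le C(m)\tau$. Letting $\tau\to0$ gives $\Ric+\Hess f=\frac12g$ in the sense of distributions, and hence pointwise.
\end{proof}

For the rest of the section $(M,g,f)$ is a complete nonflat gradient shrinking soliton, normalized by $S+|\nabla f|^2=f$. Integrals are taken with respect to $e^{-f}dv_g$. We recall the standard identities
\[
\Delta_f\Rm=\Rm-2Q(\Rm),\qquad \diver(e^{-f}\Rm)=0 .
\]

\begin{lemma}\label{integrable}
We have $\int|\Ric|^4S^{-2}<\infty$.
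\end{lemma}

\begin{proof}
We may assume that $M$ is noncompact. We use three results which need no curvature assumption: $f/r^2\to\frac14$ at infinity \cite{CZ}; $S\ge c/(1+f)$ for some $c>0$ \cite{CLY}; and $\int_M|\Rm|^2e^{-af}dv_g<\infty$ for every $a>0$ \cite[Section 11]{LW}.

Let $\varphi\in C_c^\infty(M)$. As in \cite{MS}, multiply
\[
\tfrac12\Delta_f|\Ric|^2=|\nabla\Ric|^2+2\Rm(\Ric,\Hess f)
\]
by $\varphi^2$ and integrate by parts, using $\diver(e^{-f}\Rm)=0$ in the last term. Since $|\nabla f|^2\le f$, Young's inequality gives
\[
\int\varphi^2|\nabla\Ric|^2\le C\int|\Rm|^2\left(f\varphi^2+|\nabla\varphi|^2\right).
\]
Next multiply $\Delta_fS=S-2|\Ric|^2$ by $\psi^2/S$, where $\psi=\varphi|\Ric|$, and integrate by parts:
\[
2\int\varphi^2\frac{|\Ric|^4}{S}\le\int\left(\psi^2+|\nabla\psi|^2\right)\le C\int|\Rm|^2\left((1+f)\varphi^2+|\nabla\varphi|^2\right).
\]
Taking for $\varphi$ cutoffs of $\sqrt{1+f}$, we find $\int(1+f)|\Ric|^4/S<\infty$. The lower bound on $S$ completes the proof.
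\end{proof}

Set $\widehat R=\Rm/S$. The following statement combines Hamilton's use of convexity \cite{Ham} with the weight $S^2e^{-f}$ of \cite{NW,PW}.

\begin{theorem}\label{liouville}
Let $F$ be an $O(m)$-invariant convex function on an open convex invariant subset of $\mathcal A$ which contains the values of $\widehat R$. Suppose that $F(\widehat R)\le C\rho(\widehat R)$, and that $\dot F(\widehat R)\le0$ wherever $F(\widehat R)>c$. Then one of the following holds:
\begin{enumerate}
\item[i)] $F(\widehat R)\le c$ on $M$;
\item[ii)] $F(\widehat R)$ is a constant larger than $c$, and $\dot F(\widehat R)=0$ on $M$. Moreover $\nabla(\Ric/S)=0$ at each point $o$ such that $F-\varepsilon\rho$ is convex near $\widehat R(o)$ for some $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\mathcal L=\Delta_{f-2\log S}$ is symmetric for the measure $S^2e^{-f}dv_g$, and
\[
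\mathcal L\widehat R=-2S\,V(\widehat R).
\]
Fix $o\in M$ and $\varepsilon\ge0$ such that $F-\varepsilon\rho$ is convex near $R_o=\widehat R(o)$. Choose a subgradient $\Xi$ of $F$ at $R_o$ with $\langle\Xi,V(R_o)\rangle=\dot F(R_o)$. Extend $\Xi$ and $R_o$ by parallel transport along geodesics from $o$. The smooth function
\[
\psi=F(R_o)+\langle\Xi,\widehat R-R_o\rangle+\varepsilon\,|(\widehat R-R_o)(g)|^2
\]
touches $F(\widehat R)$ from below at $o$, and
\begin{equation}\label{barrier}
\mathcal L\psi(o)=-2S\dot F(R_o)+2\varepsilon|\nabla(\Ric/S)|^2(o).
\end{equation}

Taking $\varepsilon=0$, we see that the locally Lipschitz function $u=(F(\widehat R)-c)_+$ satisfies $\mathcal Lu\ge0$ in the barrier sense, hence weakly. By Lemma \ref{integrable}, $\int u^2S^2<\infty$. As in \cite{Yau}, the inequality $\int\zeta^2|\nabla u|^2S^2\le4\int u^2|\nabla\zeta|^2S^2$ for cutoffs $\zeta$ shows that $u$ is constant. If $u=0$ we have i). If $u>0$, then $\psi$ has a local maximum at $o$, and ii) follows from \eqref{barrier}.
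\end{proof}

\begin{lemma}\label{rigid}
If $\Ric/S$ is parallel, then the universal cover of $M$ is $\R^{m-p}\times N^p$, where $N$ is a compact Einstein manifold with positive scalar curvature and $p\ge2$. If in addition $(P_k)$ holds with $k\geq2$, then $p\ge k$, and $p=k$ only if $N$ is a round sphere.
\end{lemma}

\begin{proof}
Each de Rham factor, with the restriction of $f$, is a complete gradient shrinking soliton. On an irreducible factor $\Ric$ is pointwise proportional to $g$. Hence the factor is Einstein, by Schur's lemma or, for a surface, by the classification in \cite{CCZ} applied to its product with a line. By (a), each factor is flat or has $\Ric=\frac12g$. This proves the first claim. For the second, note that $|\Ric|^2=S^2/p$ and $|\Rm|^2\ge2S^2/(p(p-1))$, with equality only if $N$ has constant curvature.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec4}

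A complete shrinking soliton has finite fundamental group \cite{Wy}. So it is enough to identify the universal cover, and a flat soliton is $\R^m$. We assume that $g$ is not flat, so that $S>0$. By Proposition \ref{gradient} we may take the soliton to be gradient. Under $(P_k)$ with $k\geq2$ we have $|\widehat R|\le2\rho(\widehat R)$, and always $\rho\ge1/m$. Hence the growth hypothesis of Theorem \ref{liouville} holds in each application below.

\begin{proof}[Proof of Theorem \ref{thmB}]
The listed spaces satisfy $(P_k)$, so we prove the converse.

Let $k=m-1$. By Proposition \ref{prop1} and Theorem \ref{liouville}, with $F=\rho$ and $c=0$, the tensor $\Ric/S$ is parallel. By Lemma \ref{rigid}, either $M$ is covered by $\R\times\Sp^{m-1}$ or it is compact and Einstein. In the second case \eqref{weylform} gives $|W|\le\sqrt3\,S/(m(m-1))$. The eigenvalues of $W$ on two-forms are at most $|W|/2$ in absolute value, so the curvature operator is positive. By Tachibana's theorem \cite{Tac}, a compact Einstein manifold with positive curvature operator has constant curvature.

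Now let $\frac{14}{15}m\le k\le m-2$, which is \eqref{range}. Apply Theorem \ref{liouville} to $F_1$ with $c=1/(m-D)$. Proposition \ref{prop2} excludes alternative ii), so $\widehat R$ takes values in $\mathcal U$. We can then apply Theorem \ref{liouville} to $F_2$ with $c<\inf_{\mathcal U}F_2$. By Proposition \ref{prop3}, $\Ric/S$ is parallel and $\Rm$ is a multiple of $\Ric\wedge\Ric$. Thus the factor $N^p$ of Lemma \ref{rigid} is a round sphere, and $p\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $m\ge30$ this is Theorem \ref{thmB} with $k=m-2$. For $m=3$, every complete nonflat gradient shrinking soliton is covered by $\Sp^3$ or $\R\times\Sp^2$, by Cao, Chen and Zhu \cite{CCZ}.

Let $m=4$. The functions $F_3$ and $F_4$ do not depend on the orientation, so they are $O(4)$-invariant. By Proposition \ref{prop4} we can apply Theorem \ref{liouville} to $F_3$ with $c=0$. In alternative ii) we would have $\eta>0$ everywhere. Then $F_3-\frac12\rho$ would be convex near every value of $\widehat R$, and $\Ric/S$ would be parallel. Lemma \ref{rigid} would give $|\Ric|^2\le S^2/2$, that is, $\eta\le0$, a contradiction. Hence $F_3(\widehat R)\le0$.

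By Proposition \ref{prop5} we can now apply Theorem \ref{liouville} to $F_4$ with $c=0$. In both alternatives $\max\{p,q\}\le0$ everywhere, so $g$ has nonnegative isotropic curvature. Li, Ni and Wang \cite{LNW} proved that a complete nonflat four dimensional gradient shrinking soliton with this property is covered by $\Sp^4$, $\R\times\Sp^3$, $\R^2\times\Sp^2$, $\mathbb{CP}^2$ or $\Sp^2\times\Sp^2$. On these spaces $S^2|\Rm|^2/|\Ric|^4$ equals $\frac83$, $3$, $4$, $\frac{16}3$ and $8$ respectively. Condition \eqref{new} excludes the last two.
\end{proof}

\section{Further remarks}\label{sec5}

\begin{rem}
In high dimensions little can be gained by only enlarging the constant in \eqref{old}. For even $m\geq4$, the soliton $\R^{m/2}\times\Sp^{m/2}$ has $|T|^2=S^2/m$ and $|W|^2=2S^2/((m-1)(m-2))$. It satisfies \eqref{old} once the right side is multiplied by $m/(\sqrt{m-1}-1)^2$, a factor which tends to $1$. This is one reason for changing the form of the condition.
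\end{rem}

\begin{rem}
We expect Theorem \ref{thmA} to hold also for $5\le m\le29$. The identity \eqref{key} does not depend on \eqref{range}, but our bounds for its error terms require $m\ge30$. More generally, one may ask whether Theorem \ref{thmB} holds for all $2\le k\le m-1$. Equivalently, does $S|\Rm|\le2|\Ric|^2$ characterize $\R^m$ and the finite quotients of the round spheres and cylinders? Theorem \ref{thmA} answers this positively for $m\le4$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CCZ} H.-D. Cao, B.-L. Chen, X.-P. Zhu, \emph{Recent developments on Hamilton's Ricci flow}, Surv. Differ. Geom. 12 (2008), 47--112.

\bibitem{CRZ} H.-D. Cao, E. Ribeiro Jr., D. Zhou, \emph{Four-dimensional complete gradient shrinking Ricci solitons}, J. Reine Angew. Math. 778 (2021), 127--144.

\bibitem{CZ} H.-D. Cao, D. Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--185.

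\bibitem{CRW} X. Cao, E. Ribeiro Jr., H. Wondo, \emph{Gradient shrinking Ricci solitons and modified sectional curvature}, arXiv:2509.20669.

\bibitem{CW} X. Cao, J.-Y. Wu, \emph{Four-dimensional shrinkers with pinched curvatures}, arXiv:2610.11040.

\bibitem{Cat} G. Catino, \emph{Complete gradient shrinking Ricci solitons with pinched curvature}, Math. Ann. 355 (2013), 629--635.

\bibitem{Cat2} G. Catino, \emph{Integral pinched shrinking Ricci solitons}, Adv. Math. 303 (2016), 279--294.

\bibitem{CMMR} G. Catino, P. Mastrolia, D. D. Monticelli, M. Rigoli, \emph{Analytic and geometric properties of generic Ricci solitons}, Trans. Amer. Math. Soc. 368 (2016), 7533--7549; arXiv:1403.6298.

\bibitem{ChZ} L. Cheng, Y. Zhang, \emph{Perelman-type no breather theorem for noncompact Ricci flows}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2011.14973.

\bibitem{CLY} B. Chow, P. Lu, B. Yang, \emph{Lower bounds for the scalar curvatures of noncompact gradient Ricci solitons}, C. R. Math. Acad. Sci. Paris 349 (2011), 1265--1267; see also arXiv:1102.0548.

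\bibitem{FH} M. Flaim, E. Hupp, \emph{On a parabolic curvature lower bound generalizing Ricci flows}, arXiv:2507.05032.

\bibitem{Ham} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem{Hui} G. Huisken, \emph{Ricci deformation of the metric on a Riemannian manifold}, J. Differential Geom. 21 (1985), 47--62.

\bibitem{LNW} X. Li, L. Ni, K. Wang, \emph{Four-dimensional gradient shrinking solitons with positive isotropic curvature}, Int. Math. Res. Not. (2018), 949--959; arXiv:1603.05264.

\bibitem{LP} X. Li, P. Petersen, \emph{New curvature operator of the second kind conditions for rigidity}, arXiv:2610.07687.

\bibitem{LW} Y. Li, B. Wang, \emph{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1901.05691.

\bibitem{MS} O. Munteanu, N. Sesum, \emph{On gradient Ricci solitons}, J. Geom. Anal. 23 (2013), 539--561.

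\bibitem{Nab} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. 645 (2010), 125--153.

\bibitem{NW} L. Ni, N. Wallach, \emph{On a classification of gradient shrinking solitons}, Math. Res. Lett. 15 (2008), 941--955.

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{PW} P. Petersen, W. Wylie, \emph{On the classification of gradient Ricci solitons}, Geom. Topol. 14 (2010), 2277--2300.

\bibitem{Tac} S. Tachibana, \emph{A theorem on Riemannian manifolds of positive curvature operator}, Proc. Japan Acad. 50 (1974), 301--302.

\bibitem{WWW} J.-Y. Wu, P. Wu, W. Wylie, \emph{Gradient shrinking Ricci solitons of half harmonic Weyl curvature}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{Wy} W. Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. 136 (2008), 1803--1806.

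\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

\bibitem{Zh} Z. Zhang, \emph{A gap theorem of four-dimensional gradient shrinking solitons}, Comm. Anal. Geom. 28 (2020); arXiv:1606.01154.

\end{thebibliography}

\end{document}
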